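\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\,\mathrm{d}}

\title{Exact phase boundaries of an immiscible Bose--Einstein mixture in a Corbino trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine ground states of two immiscible Bose--Einstein condensates in a Corbino trap. We use the Thomas--Fermi energy with interface tension and make no assumption on the shape of the interface. The interaction imbalance enters through one scaled parameter $\gamma$. For equal populations and every annular cloud, we prove that two radial cuts are optimal at $\gamma=0$, that azimuthal separation is impossible for $\gamma\ge10$, and that the unique ground state for $\gamma\ge\gamma_3\approx43.85$ has three concentric rings. Both constants are optimal. The two-ring pattern usually taken as the radially separated phase is never a ground state at equal populations if the mean radius is at least $3/2$ times the half-width. For narrow traps we obtain the phase diagram at all populations, with boundaries in closed form. It contains two crescent phases, and a droplet phase between azimuthal and radial separation. We also calculate the superfluid fractions, one of which jumps when the droplet forms.
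\end{abstract}

\section{Introduction}

Two condensates separate in space when their mutual repulsion is strong enough \cite{Ho,Timmermans,Ao}. In a trap, two effects compete to select the pattern. The less repulsive component tends to occupy the densest region, while the interface tension favours a short boundary. In harmonic traps this competition produces side-by-side, core--shell and sandwich configurations \cite{Trippenbach,Svidzinsky,Gautam}.

Ring traps support azimuthal phase separation (APS), in which the interfaces join the two edges of the cloud, and radial phase separation (RPS), in which the components are concentric \cite{Shimodaira,Abad,White,Chen}. Abad \emph{et al} \cite{Abad} reported sectors for equal couplings, a small minority domain at high polarization, and two concentric rings for unequal couplings. A pattern with three rings has been found numerically for a spin--orbit-coupled gas \cite{Zhang}. The closest work is that of Aksu, Suba\c{s}{\i} and Ghazanfari \cite{Aksu}. They compared APS with two-ring RPS at equal populations, using a Thomas--Fermi (TF) energy with an interface term, and checked the comparison with Gross--Pitaevskii (GP) simulations. They found APS for balanced interactions and a direct transition to RPS at larger imbalance.

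The passage from the GP energy to a weighted interface problem was established in \cite{AR,GR,GM}. For the disc, Goldman and Merlet \cite{GM} proved that the ground state is concentric at large imbalance and, for comparable populations, not concentric at small imbalance. Their thresholds are not explicit. We know of no corresponding result for a ring.

Here we minimize the energy in the Corbino trap over all configurations. This confirms the conclusion of \cite{Aksu} for balanced mixtures and changes the phase diagram for imbalanced ones. Unless the central hole is small, the radially separated phase has three rings and is not reached directly from APS. The tools are classical: calibration by a vector field, P\'olya's circular symmetrization and the common-tangent construction.

Section~\ref{sec:model} sets up the model. Sections~\ref{sec:bal} and~\ref{sec:imb} treat balanced and imbalanced interactions, Section~\ref{sec:rot} gives the response to a weak magnetic field, and Section~\ref{sec:sum} discusses the results and their limits.

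\section{Mixture of two superfluids in a Corbino trap}\label{sec:model}

In the oscillator units of \cite{Aksu}, the GP energy at zero magnetic field is
\[
\int\Big\{\sum_{j=1,2}\tfrac12\Big[|\nabla\psi_j|^2+(|\mathbf x|-r_0)^2|\psi_j|^2+U_j|\psi_j|^4\Big]+U_{12}|\psi_1\psi_2|^2\Big\}\dd^2x .
\]
We normalize $|\psi_1|^2$ to $2(1-\alpha)$ and $|\psi_2|^2$ to $2\alpha$, so that \cite{Aksu} corresponds to $\alpha=1/2$. We take $U_1\ge U_2$ and put
\[
U=\tfrac12(U_1+U_2),\qquad K=U_{12}/\sqrt{U_1U_2}-1>0,\qquad \beta=\min(\alpha,1-\alpha).
\]
The chemical potential of an annular TF cloud is $\mu=[3U/(4\sqrt2\pi r_0)]^{2/3}$. From now on lengths are measured in units of its half-width $\sqrt{2\mu}$. The mean radius is $R=r_0/\sqrt{2\mu}$, and we always assume $R>1$. In polar coordinates $(r,\theta)$ we write
\[
s=r-R\in(-1,1),\qquad \rho=1-s^2,\qquad w=\rho^{3/2},\qquad A=rw .
\]
The total density is $n=\mu\rho/U$.

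An interface has tension $\sigma n^{3/2}\sqrt{U/2}$ in oscillator units. Here $\sigma$ is the minimum of $\int[u_1'^2+u_2'^2+\frac12(u_1^2+u_2^2-1)^2+Ku_1^2u_2^2]$ over profiles joining $(1,0)$ to $(0,1)$. One has $\sigma\le\sqrt K$, and $\sigma\simeq\sqrt K$ for small $K$ \cite{Schaeybroeck,GM}. If component 2 occupies the region $E$, the imbalance adds $-\frac12(U_1-U_2)\int_En^2$ to the energy, up to a constant. In units of $\sigma\mu^2/U$, the part of the energy that depends on the shape is therefore
\begin{equation}\label{G}
G_\lambda(E)=\int_{\partial E}w\dd l-\int_Ef_\lambda\dd^2x,\qquad f_\lambda=\rho(\gamma\rho-\lambda),\qquad
\gamma=\frac{\mu}{\sigma}\,\frac{U_1-U_2}{U}.
\end{equation}
Let $2\varphi(s)\in[0,2\pi]$ be the angle occupied by $E$ at radius $R+s$. The population constraint is
\begin{equation}\label{mass}
\int\varphi\dd m=\pi\alpha,\qquad \dd m=\frac{3}{4R}\,r\rho\dd s .
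\end{equation}
Under this constraint $\lambda$ only adds a constant to the energy, so we may choose it freely.

Equation \eqref{G} is the leading term for $\mu\to\infty$ at fixed $\gamma$, $R$ and $K$. This reduction is a $\Gamma$-convergence theorem for the harmonic trap \cite[Theorem 1.3]{GM}, and the interface term is derived for more general traps in \cite{GR}. We adopt \eqref{G} as our model. A \emph{ground state} is a minimizer of \eqref{G} among all sets of locally finite perimeter that satisfy \eqref{mass}.

By standard theory \cite{Maggi,GM}, ground states exist and their interfaces are smooth embedded curves in the open annulus. The curves solve an analytic Euler--Lagrange equation and so are analytic. Let $\nu=(\nu_r,\nu_\theta)$ be the outer normal of $E$. If $\lambda$ is the Lagrange multiplier, rotational invariance gives the first integral
\begin{equation}\label{first}
A\nu_r-\int_{-1}^s rf_\lambda\dd s=\text{constant on each connected component of }\partial E .
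\end{equation}

Let $N(s)$ count the points of $\partial E$ at radius $R+s$. For $g=g(s)\ge0$, the coarea formula and the divergence theorem give
\begin{equation}\label{slice}
\int_{\partial E}g|\nu_\theta|\dd l=\int gN\dd s,\quad
\int_{\partial E}g\nu_r\dd l=-2\int rg\dd\varphi,\quad
\int_{\partial E}g|\nu_r|\dd l\ge2\int rg\,|\mathrm d\varphi| .
\end{equation}
If $h(s)$ is Lipschitz and $h/A$ is bounded, the divergence theorem for $(h/r)\mathbf e_r$ gives
\begin{equation}\label{cal}
G_\lambda(E)=\int_{\partial E}w\Big(1-\frac hA\,\nu_r\Big)\dd l+2\int(h'-rf_\lambda)\,\varphi\dd s .
\end{equation}

We need two auxiliary functions. With $z=\rho/r$, which satisfies $0<z\le1-s<2$, they are
\[
B=\frac{A'}{r\rho}=\frac{\sqrt\rho}{r}-\frac{3s}{\sqrt\rho},\qquad Q=-B'=\rho^{-3/2}(3+sz+z^2)>0 .
\]
The function $Q$ is strictly convex. Indeed, $|3sz|\le\frac32(s^2+z^2)$ and $|6sz^3|\le12s^2+3z^4$, so
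\[
\rho^{7/2}Q''=9+36s^2+3sz-3z^2+6sz^3+6z^4\ge9-\tfrac92z^2+3z^4>0 .
\]

Finally, for a ground state let $Z$ be the open set of those $s$ whose circle does not meet $\partial E$. Almost every circle is transversal to $\partial E$, so $N\ge2$ almost everywhere outside $Z$. The next lemma shows that an interface which avoids a circle must extend far in the azimuthal direction.

\begin{lemma}\label{lem:miss}
Suppose that $Z\neq\emptyset$, and put $\ell=\sup_ZA$ and $g=\min(1,\ell/A)$. Then $g=1$ on $Z$ and $\int_{\partial E}wg|\nu_r|\dd l\ge2\pi\beta\ell$.
\end{lemma}

\begin{proof}
Choose $s_0$ in the closure of $Z$ with $A(s_0)=\ell$. A one-sided limit of $\varphi$ at $s_0$ is $0$ or $\pi$. Let $M(s)=m((s,1))$ for $s\ge s_0$ and $M(s)=m((-1,s))$ for $s<s_0$, except that $M(s_0)=1$. Bound $\varphi$, or $\pi-\varphi$, by its variation from $s_0$ and integrate against $m$. This gives $\pi\beta\le\int M|\mathrm d\varphi|$.

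Since $B$ decreases, $A$ is a concave function of the cumulative mass, and it vanishes at both edges. Hence, on either side of the maximum of $A$, the mass between $s$ and the edge is at most $A(s)/\max A$. It follows that $M\le A/\ell$ outside the interval $\{A\ge\ell\}$. Thus $\ell M\le\min(\ell,A)=rwg$ everywhere, and \eqref{slice} completes the proof.
\end{proof}

\section{Interaction-balanced mixture}\label{sec:bal}

\begin{result}\label{res:bal}
Let $\gamma=0$ and $\beta\ge\min(0.48,\,0.6/R)$. Then the ground states are exactly the sectors bounded by two radial segments. In particular, this holds at equal populations for every $R>1$.
\end{result}

\begin{proof}
Take $\lambda=0$. A sector has energy $2\int w\dd s=3\pi/4$. If $Z$ is empty, then $G_0\ge\int wN\dd s\ge3\pi/4$, and equality requires $N=2$ and $\nu_r=0$.

Suppose that $Z$ is not empty. The inequality $1\ge\sqrt{1-g^2}\,|\nu_\theta|+g|\nu_r|$ and Lemma~\ref{lem:miss} give
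\begin{equation}\label{balbound}
G_0-\frac{3\pi}4\ge2\pi\beta\ell-2\int w\big(1-\sqrt{1-g^2}\big)\dd s=2\int_0^\ell[\pi\beta-\Theta(c)]\dd c ,
\end{equation}
where $\Theta(c)=\int_{A>c}c\,(A^2-c^2)^{-1/2}\,r^{-1}\dd s$. We show that $\Theta<\pi\beta$.

Let $p=\mathrm d\ln A/\mathrm d\ln r=1-3rs/\rho$, and let $A_*=A(s_*)$ be the maximum of $A$. On each side of $s_*$, differentiation gives
\[
\frac{\mathrm d(p^2)}{\mathrm d(A^2)}=-\kappa,\qquad \kappa=\frac{3(1+s^2+sz)}{\rho^5}.
\]
If $\kappa\ge\kappa_0$ on one side, then $p^2\ge\kappa_0(A_*^2-A^2)$ there. That side contributes to $\Theta$ at most
\[
\frac1{\sqrt{\kappa_0}}\int_c^{A_*}\frac{c\dd A}{A\sqrt{(A_*^2-A^2)(A^2-c^2)}}=\frac{\pi}{2\sqrt{\kappa_0}\,A_*}.
\]
For $s\ge0$ we have $\kappa\ge3/\rho^5\ge3$. For $s<0$, the bound $z\le1-s$ gives $\kappa\ge3(1-s)^{-5}(1+s)^{-4}$, whose minimum, at $s=-1/9$, exceeds $2.83$. Since $A_*\ge R$, we obtain $\Theta<0.6\pi/R$.

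For the other bound, note that $3rs=\rho$ at $s_*$, so $0<s_*\le1/4$. On the outer side we may take $\kappa_0=3/\rho(s_*)^5$, which gives $\kappa_0A_*^2=1/(3s_*^2)\ge16/3$. On the inner side we use $\kappa_0=2.83$ and $A_*\ge A(1/4)>1.134$. Hence $\Theta\le\frac\pi2(0.434+0.525)<0.48\pi$. The right side of \eqref{balbound} is positive, which contradicts minimality.
\end{proof}

\section{Interaction-imbalanced mixture}\label{sec:imb}

\subsection{Azimuthal separation}

For $\lambda=4\gamma/5$, the function $H=\frac{\gamma}{30}\rho^2(6rs+\rho)$ satisfies $H'=rf_\lambda$. With $h=H$, identity \eqref{cal} becomes
\begin{equation}\label{Gk}
G_{4\gamma/5}(E)=\int_{\partial E}w(1-k\nu_r)\dd l,\qquad k=\frac HA=\frac\gamma{30}\sqrt\rho\,\Big(6s+\frac\rho r\Big).
\end{equation}
Define
\begin{equation}\label{gc}
\gamma_c(R)=\frac{30}{\max_{0\le s\le1}\sqrt\rho\,(6s+\rho/r)} .
\end{equation}
The maximum decreases with $R$. It equals $\max\sqrt{1-s^2}\,(1+5s)<3.231$ at $R=1$ and tends to $3$ as $R\to\infty$. Thus $9.28<\gamma_c<10$ and $\gamma_c\to10$. For $s<0$ we have $\sqrt\rho\,|6s+z|\le3$, so $\max|k|=\gamma/\gamma_c$.

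\begin{result}\label{res:aps}
(i) If $\gamma>\gamma_c(R)$, and in particular if $\gamma\ge10$, no ground state has an interface joining the two edges. (ii) If
\begin{equation}\label{apscond}
\gamma\le\gamma_c(R)\Big[1-\frac1{\pi\beta}\ln\frac{R+1}{R-1}\Big],
\end{equation}
the ground state is unique up to rotation. It is the APS state $|\theta|<\varphi_A(s)$, where $\varphi_A'=-k/(r\sqrt{1-k^2})$ and the integration constant is fixed by \eqref{mass}.
\end{result}

\begin{proof}
(i) Along such an interface $A\nu_r\to0$ at both edges. Then \eqref{first} forces $\int_{-1}^1rf_\lambda\dd s=0$, that is, $\lambda=4\gamma/5$. It also forces $\nu_r=k$, so $|k|\le1$ for all $s$.

(ii) Put $q=\gamma/\gamma_c$ and $L=\int r^{-1}\dd s$. Condition \eqref{apscond} reads $L\le(1-q)\pi\beta$. The oscillation of $\varphi_A$ is at most $qL/\sqrt{1-q^2}<\pi\beta$, so $0<\varphi_A<\pi$. This state has $\nu_r=k$ and energy $G_A=2\int w\sqrt{1-k^2}\dd s$.

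For any unit vector, $1-k\nu_r\ge\sqrt{1-k^2}\,|\nu_\theta|$, with equality only if $\nu_r=k$. If $Z$ is empty, this gives $G\ge G_A$. Equality requires $N=2$ and $\nu_r=k$, which characterizes the stated configuration. If $Z$ is not empty, we use
\[
1-k\nu_r\ge(1-g)\sqrt{1-k^2}\,|\nu_\theta|+g(1-q)|\nu_r| .
\]
We have $wg\le\ell/r$, strictly near the edges. Lemma~\ref{lem:miss} then gives
\[
G>G_A-2\ell L+2(1-q)\pi\beta\ell\ge G_A . \qedhere
\]
\end{proof}

The function $\varphi_A$ describes the bending of the APS boundaries that was observed numerically in \cite{Aksu}.

\subsection{Radial separation}

Let $E_\theta\subset(-1,1)$ be the section of $E$ along a ray. Since $|\nu_r|\le1$,
\begin{equation}\label{rays}
G_\lambda(E)\ge\int_0^{2\pi}e_\lambda(E_\theta)\dd\theta,\qquad e_\lambda(I)=\sum_{s\in\partial I}A(s)-\int_Irf_\lambda\dd s ,
\end{equation}
with equality only for concentric $E$. Define
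\[
\Lambda=\gamma\rho+\frac{3|s|}{\sqrt\rho},\qquad \Lambda_o=\Lambda-\frac{\sqrt\rho}r,\qquad\Lambda_i=\Lambda+\frac{\sqrt\rho}r ,
\]
and let $J_o=\{Q\le2\gamma s\}\subset(0,1)$ and $J_i=\{Q\le-2\gamma s\}\subset(-1,0)$.

\begin{lemma}\label{lem:rings}
The sets $J_o$ and $J_i$ are intervals. The function $\Lambda_o$ strictly decreases on $J_o$, and $\Lambda_i$ strictly increases on $J_i$. Every unconstrained minimizer of $e_\lambda$ is empty or is an interval $(x,y)$ containing $0$. If $y<1$, then $y\in J_o$ and $\Lambda_o(y)=\lambda$. If $x>-1$, then $x\in J_i$ and $\Lambda_i(x)=\lambda$. A minimizer with $-1<x<y<1$ and mass $\alpha$ gives the unique ground state.
\end{lemma}

\begin{proof}
The first two claims follow from the strict convexity of $Q$, because $\Lambda_o'=Q-2\gamma s$ for $s>0$ and $\Lambda_i'=-Q-2\gamma s$ for $s<0$. Minimizers exist by lower semicontinuity, and their interior endpoints are isolated. The derivative of $e_\lambda$ with respect to a right endpoint is $r\rho(B-\gamma\rho+\lambda)$. For a left endpoint it is $r\rho(B+\gamma\rho-\lambda)$. The first and second derivative tests give the stated conditions. There is thus at most one interior endpoint of each kind, and they lie on opposite sides of $0$.

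In the last situation, every other minimizer is empty or strictly contains $(x,y)$, so it has a different mass. The conclusion follows from \eqref{rays}.
\end{proof}

The symmetric band $|s|<a$ has mass $(3a-a^3)/2$ for every $R$. Its energy is $e_\lambda=2Ru(a)$, where
\[
u=w-F,\qquad F(s)=\int_0^sf_\lambda,\qquad u'=\rho(\lambda-\Lambda)\quad(0\le s<1).
\]
For $\lambda=\Lambda(a)$, integration gives
\begin{equation}\label{ua}
u(a)=\frac{1+a^2}{\sqrt{1-a^2}}\Big[1-\frac\gamma{\gamma_-(a)}\Big],\qquad
u(1)-u(a)=\frac{(1-a)^2}{\sqrt{1-a^2}}\Big[\frac\gamma{\gamma_+(a)}-1\Big],
\end{equation}
with
\begin{equation}\label{gpm}
\gamma_-(a)=\frac{15(1+a^2)}{2a^3(5-a^2)\sqrt{1-a^2}},\qquad
\gamma_+(a)=\frac{15}{2(1-a)(1+3a+a^2)\sqrt{1-a^2}} .
\end{equation}
The band of mass $1/2$ has $a=a_0=2\sin(\pi/18)\approx0.3473$. We put $\rho_0=1-a_0^2$ and
\[
\gamma_3=\gamma_-(a_0)\approx43.85 .
\]

\begin{result}\label{res:rps}
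Let $\alpha=1/2$.
(i) For every $R>1$ and $\gamma\ge\gamma_3$ the ground state is unique. It is a ring of component 2 between two rings of component 1.
(ii) For $R\ge3/2$ and any $\gamma\ge0$, a state with a single concentric circular interface is not a ground state.
(iii) For $R\ge2$ and $\gamma=10$, no ground state is concentric or azimuthally separated.
\end{result}

\begin{proof}[Proof of (i)]
Let $\lambda$ range between $\lambda_1=\Lambda_o(a_0)$ and $\lambda_0=\Lambda(a_0)$. Note that $\lambda_1>\gamma\rho_0$. By \eqref{ua}, the band $|s|<a_0$ has $e_\lambda\le0$. It is not a minimizer, because $\Lambda_o(a_0)\ne\Lambda_i(-a_0)$. Hence the minimum is negative and minimizers are not empty.

A minimizer cannot reach an edge. To see this, cut it at $|s|=0.7$, at radius $r_1$ say. The new interface costs $0.51^{3/2}r_1<0.37r_1$. On the removed part we have
\[
r\ge r_1\frac{1-|s|}{0.3},\qquad\rho\ge1.7(1-|s|),\qquad\lambda-\gamma\rho\ge0.369\gamma .
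\]
The bulk energy therefore drops by at least $0.018\gamma r_1>0.78r_1$. By Lemma~\ref{lem:rings}, the minimizer is a unique interval $(-v,y)$ with interior endpoints, and it depends continuously on $\lambda$. It remains to show that its mass passes through $1/2$.

For $|s|\le1/2$ we have $Q<9.3<2\gamma a_0$, so $a_0\in J_o$ and $[-1/2,-a_0]\subset J_i$. At $\lambda_1$ this gives $y=a_0<v$, and the mass exceeds $1/2$. At $\lambda_0$ it gives $y<a_0<v<1/2$, since $\Lambda_i(-1/2)\le\frac34\gamma+2\sqrt3<\lambda_0$.

Put $D=-\Lambda'=2\gamma s-3\rho^{-3/2}$ and $D_0=D(a_0)>0$. On $[0,1/2]$ we have $D'\ge2\gamma-10\ge2D_0$. With $t=v-a_0$, the endpoint conditions at $\lambda_0$ imply
\[
\frac{\sqrt{\rho_0}}{R+y}\le\int_y^{a_0}D\dd s\le D_0(a_0-y),\qquad
\frac{\sqrt{\rho_0}}{R-v}\ge\int_{a_0}^vD\dd s\ge D_0\,t(1+t).
\]
Since $R-v\ge1/2$, it follows that
\[
\int_{a_0}^v(R-s)\rho\dd s\le\rho_0(R-v)\,t(1+t)\le\frac{\rho_0^{3/2}}{D_0}\le\rho_0(R+y)(a_0-y)\le\int_y^{a_0}(R+s)\rho\dd s .
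\]
Relative to the band, the interval gains no more mass on the inside than it loses on the outside. Its mass at $\lambda_0$ is thus at most $1/2$.
\end{proof}

\begin{proof}[Proof of (ii)]
We use \eqref{Gk} and divide all energies by $2\pi$. Two radial cuts have energy $3/8$. The band $|s|<a_0$ has energy
\[
2R\big(\rho_0^{3/2}-\tfrac15\gamma a_0\rho_0^2\big)\le R(1.65-0.107\gamma).
\]
A circle that bisects the mass satisfies $Rs(1-s^2/3)=\rho^2/4$, so $0<Rs\le1/4$. On it,
\[
A\ge(R+s)(1-\tfrac32s^2)\ge R,\qquad 0\le H\le\tfrac\gamma{12}\rho^2(1+2s^2)\le\tfrac\gamma{12} .
\]
Either two-ring state therefore has energy at least $R-\gamma/12$. For $\gamma<12R-9/2$ the radial cuts have less. For $\gamma\ge12R-9/2$ the band has less, because $(12R-\frac92)(0.107R-\frac1{12})>0.65R$ when $R\ge3/2$.
\end{proof}

\begin{proof}[Proof of (iii)]
APS is excluded by Result~\ref{res:aps}. In a concentric state, \eqref{Gk} assigns to a left endpoint the energy $w[r(1+2s\sqrt\rho)+w/3]>0$. A right endpoint has energy $w(\zeta-w/3)$, where $\zeta=r(1-2s\sqrt\rho)\ge0$. Both are nondecreasing in $R$, so we bound them at $R=2$.

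The function $\zeta-w/3$ is positive for $s\le0$. It decreases on $[0,0.54]$ and is still positive at $0.54$. The mass constraint requires an endpoint with $|s|\le a_0$. Its energy is least for a right endpoint at $a_0$, where it exceeds $0.448$.

Next, $\zeta$ decreases on $[0,0.64]$. On the intervals $[0.54,0.6]$, $[0.6,0.64]$ and $[0.64,1)$ we have, respectively, $w\le0.597,\ 0.512,\ 0.454$ and $\zeta\ge0.104,\ 0.043,\ 0$. So every right endpoint has energy above $-0.07$. Intervals contained in $s>0.54$ have positive energy, since $f_\lambda<0$ there. Only one right endpoint can therefore lower the total, which exceeds $0.378$. This is more than the energy $3/8$ of two radial cuts.
\end{proof}

\subsection{Phase diagram of a narrow trap}

Result~\ref{res:rps}(iii) shows that a further phase exists. We now identify it for large $R$, and we allow any population.

The function $\gamma_-$ decreases from $\infty$ to $10$ on $(0,1/\sqrt2]$, and $\gamma_+$ increases from $10$ to $\infty$ on $[1/\sqrt2,1)$. For $\gamma>10$ we can thus define $a_-<1/\sqrt2<a_+$ and $\alpha_\pm$ by
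\begin{equation}\label{bound}
\gamma_\pm(a_\pm)=\gamma,\qquad\alpha_\pm=\tfrac12(3a_\pm-a_\pm^3).
\end{equation}
The two curves meet at $\gamma=10$ and $\alpha=5/(4\sqrt2)\approx0.884$.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|ccc}
Parameters&Configuration&\multicolumn{3}{c}{Limit of $\varphi/\pi$}\\
&&$s<-a$&$|s|<a$&$s>a$\\ \hline\hline
$\gamma<10$&APS&$\alpha$&$\alpha$&$\alpha$\\ \hline
$\gamma>10$, $\alpha<\alpha_-$&droplet, $a=a_-$&$0$&$\alpha/\alpha_-$&$0$\\
$\gamma>10$, $\alpha_-<\alpha<\alpha_+$&three rings, $3a-a^3=2\alpha$&$0$&$1$&$0$\\
$\gamma>10$, $1<T<2$&outer ring, inner crescent, $a=a_+$&$2-T$&$1$&$0$\\
$\gamma>10$, $0<T\le1$&outer crescent, $a=a_+$&$1$&$1$&$1-T$
\end{tabular}
\caption{Phase diagram for $R\to\infty$. The last two rows cover $\alpha>\alpha_+$, with $T=2(1-\alpha)/(1-\alpha_+)$. Their ring and crescents consist of component 1. The two-ring pattern occurs only on the curve $T=1$, where $\alpha>0.94$.}
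\label{tab}
\end{table}

\begin{result}\label{res:narrow}
Fix $(\gamma,\alpha)$ in a row of Table~\ref{tab} and let $R\to\infty$. The profiles $\varphi$ of the ground states converge in $L^1(-1,1)$ to the limit shown. For all large $R$, the ground state is exactly the APS state of Result~\ref{res:aps} in the first row, and a unique three-ring state in the third row. In the second row, $E$ is a single simply connected droplet that touches neither edge.
\end{result}

\begin{proof}
The first row follows from Result~\ref{res:aps}. Let $\gamma>10$. Below, $c$ and $C$ denote positive constants independent of $R$.

\emph{Step 1: the shape of $u$.} The function $\Lambda'=3\rho^{-3/2}-2\gamma s$ is convex, and it is positive at $0$ and near $1$. By \eqref{gpm}, the quantity $2\gamma a\rho(a)^{3/2}$ equals $15(1-a^4)/[a^2(5-a^2)]$ at $a_-$ and $15a(1+a)/(1+3a+a^2)$ at $a_+$. Both values are at least $5$, so $\Lambda'<0$ on $[a_-,a_+]$.

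Let $a\in[a_-,a_+]$ and $\lambda=\Lambda(a)$. Then $a$ is the only interior local minimum of $u$. On $[0,a]$ the function $u$ starts from $1$, possibly rises, and then falls. On $[a,1]$ it rises and then falls. The total derivatives of $u(a)$ and $u(1)-u(a)$ with respect to $a$ are $\Lambda'(a)\int_0^a\rho$ and $\Lambda'(a)\int_a^1\rho$, and both are negative. By \eqref{ua}, $u(a)\le0$ with equality only at $a_-$, and $u(a)\le u(1)$ with equality only at $a_+$.

\emph{Step 2: three rings.} For $a_-<a<a_+$, the minimum of $u$ on $[0,1]$ is negative and is attained only at $a$. An interval $(x,y)$ containing $0$ has $e_\lambda/R=u(-x)+u(y)+O(1/R)$. By Lemma~\ref{lem:rings}, the minimizer of $e_\lambda$ for large $R$ thus has interior endpoints that depend continuously on $\lambda$. They tend to $\pm a$, locally uniformly in $a$. For $\alpha_-<\alpha<\alpha_+$, some $\lambda$ therefore gives mass $\alpha$, and Lemma~\ref{lem:rings} proves the third row.

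\emph{Step 3: limiting profiles.} Take $a=a_-$ if $\alpha<\alpha_-$ and $a=a_+$ if $\alpha>\alpha_+$. Let $\lambda=\Lambda(a)$ and define an odd function $h_0$ by
\[
h_0=\min(w,F)\ \text{ on }[0,a],\qquad h_0=\min\big(w,F-F(1)\big)\ \text{ on }[a,1].
\]
By Step 1 it is continuous, with $h_0(a)=w(a)$. It is nonnegative on $[0,1]$, because $F(a)>0$ and $f_\lambda$ changes sign once, from positive to negative, before $a$. The difference $h_0-F$ equals $\min(u,0)$ on $[0,a]$ and $\min(u,u(1))$ on $[a,1]$. Hence the even function $d=h_0'-f_\lambda$ satisfies $d\le0$ for $|s|<a$ and $d\ge0$ for $|s|>a$. With $h=rh_0$, identity \eqref{cal} gives
\begin{equation}\label{X}
G_\lambda-4\pi Ru(a)=\int_{\partial E}(w-h_0\nu_r)\dd l+2\int r|d|\,\big|\varphi-\pi\mathbf 1_{|s|<a}\big|\dd s+2\int h_0\varphi\dd s .
\end{equation}
The first two terms on the right are nonnegative, and the third is bounded.

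We test \eqref{X} with sets $|\theta|<\varphi(s)$. For $a=a_-$, take $\varphi$ constant on the band $|s|<a$ and zero outside it. For $a=a_+$, take $\varphi=\pi$ on the band and constant outside it. In both cases the second term vanishes and the arcs at $s=\pm a$ contribute nothing. So \eqref{X} is at most $C$ for a ground state, and \eqref{slice} yields
\begin{equation}\label{small}
\int\big(w\,|\mathrm d\varphi|+h_0\dd\varphi\big)+\int|d|\,\big|\varphi-\pi\mathbf 1_{|s|<a}\big|\dd s\le\frac CR .
\end{equation}
On compact subsets of $(-1,1)$, the total increase of $\varphi$ with growing $|s|$ is therefore $O(1/R)$. On compact subsets of $\{|h_0|<w\}$, its total variation is $O(1/R)$. By Helly's theorem every sequence of profiles has an $L^1$ limit point, which is nonincreasing in $|s|$ on each side of $0$.

For $a=a_-$, we have $|h_0|<w$ on the band and $d>0$ just outside it. The limit is constant on the band and zero outside, and \eqref{mass} fixes the constant. For $a=a_+$, we have $d<0$ just inside the band and $|h_0|<w$ outside it. The limit is $\pi$ on the band, $\pi(1-t_o)$ for $s>a$, and $\pi(1-t_i)$ for $s<-a$. Here $t_o,t_i\in[0,1]$, and \eqref{mass} gives $t_o+t_i=T$.

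\emph{Step 4: a single droplet.} Let $a=a_-$. Circular symmetrization does not increase the perimeter within any Borel set of radii \cite[Theorem 1.1]{CPS}. Hence $E^*=\{|\theta|<\varphi\}$ is also a ground state. Fix a small $\eta>0$ and put $b=a+\eta$. By Step 1 and the inequality $\lambda>\gamma\rho(a)$,
\begin{equation}\label{gain}
f_\lambda\le-c\rho\quad(|s|\ge a-\eta),\qquad u(y)-u(b)\ge c(y-b)\quad(b\le y\le1).
\end{equation}
By \eqref{small}, $\varphi\to\pi\alpha/\alpha_-$ uniformly for $|s|\le a-\eta$, and $\varphi\le\pi\alpha/\alpha_-+o(1)$ for $|s|\le b$.

On each side, delete from $E^*$ everything beyond $|s|=b$ or beyond the first zero of $\varphi$, whichever comes first. Call the remainder $E'$, and let $\Delta$ be the integral of $\rho$ over the deleted part. Along a ray, this removes intervals lying in $|s|\ge a-\eta$, or shortens an interval from $|s|=y$ to $|s|=b$. Shortening lowers $e_\lambda$ by $R[u(y)-u(b)]+O(y-b)$. We bound the deleted interface from below as in \eqref{rays} and use \eqref{gain}. For large $R$ this gives $G_\lambda(E')\le G_\lambda(E^*)-c\Delta$.

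Since $u(a)=0$, identity \eqref{X} applied to concentric sets shows that $e_\lambda\ge-C$ for every section. Also $\int e_\lambda(E'_\theta)\dd\theta\le C$. Hence a positive measure of the rays with $|\theta|<\pi\alpha/(2\alpha_-)$ have $e_\lambda(E'_\theta)\le C$, and their sections contain $|s|<a-\eta$. Open $E'$ along a generic such ray and insert a sector with the same section. An angle $O(\Delta/R)$ restores the mass. This angle is $O(\eta)+o(1)$, so it fits in the unoccupied part of the ring. The insertion costs at most $C\Delta/R$, and minimality forces $\Delta=0$ for large $R$.

Thus $\{\varphi>0\}$ is an interval with endpoints within $\eta$ of $\pm a$, and $\varphi<\pi$ on it. Analyticity of $\partial E^*$ makes $\varphi$ locally absolutely continuous there. Under these conditions, equality in the symmetrization inequality implies that $E$ is a rotation of $E^*$ \cite[Theorem 1.2]{CPS}.

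\emph{Step 5: crescents.} Let $a=a_+$, and put $\tau=\int_a^1\sqrt{w^2-h_0^2}\dd s$ and $P=\int_a^1h_0\dd s>0$. Let $n_c$ count how many of $t_o,t_i$ lie strictly between $0$ and $1$. The first term of \eqref{X} is at least $\int\sqrt{w^2-h_0^2}\,N\dd s$, and $N\ge2$ almost everywhere on $\{0<\varphi<\pi\}$. Therefore
\begin{equation}\label{second}
\liminf\,[G_\lambda-4\pi Ru(a)]\ge2\tau n_c-2\pi P(t_o-t_i).
\end{equation}
Under the constraint $t_o+t_i=T$, the choice $t_o=\min(T,1)$ minimizes $n_c$ and uniquely maximizes $t_o-t_i$. It suffices to show that this choice attains the right side of \eqref{second} in the limit.

Let $T\ne1$. Use the limiting profile, except on the side where it lies strictly between $0$ and $\pi$. On that side, keep $\varphi$ constant for $a<|s|<a+\eta$ and continue it with $\nu_r=h_0/w$. The continuation varies by $O(1/R)$ at fixed $\eta$, and the constant is chosen to satisfy \eqref{mass}. In \eqref{X}, the first term is at most $2\tau+2\eta$, the second is zero, and the third tends to $-2\pi P(t_o-t_i)$. Now let $\eta\to0$. For $T=1$, move the circle at $s=a$ by $O(1/R)$ to satisfy \eqref{mass}. Since $u'(a)=0$, this costs $O(1/R)$.
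\end{proof}

At equal populations, $\alpha_->1/2$ exactly when $\gamma<\gamma_3$. A narrow trap therefore has the sequence
\[
\text{APS}\quad(\gamma<10),\qquad\text{droplet}\quad(10<\gamma<\gamma_3),\qquad\text{three rings}\quad(\gamma\ge\gamma_3).
\]
In particular, the constants $10$ and $\gamma_3$ in Results~\ref{res:aps}(i) and~\ref{res:rps}(i) are the best ones that hold for all $R$.

\section{Rotational properties}\label{sec:rot}

A weak artificial magnetic field gives component $j$ a vector potential proportional to $\Omega_jr\mathbf e_\theta$. Consider the vortex-free response of a zero-field ground state, with component $j$ confined to its region $X_j$. To second order in $\Omega_j$, its kinetic energy is determined by the superfluid fraction
\[
S_j=\frac{\min_\chi\int_{X_j}\rho\,|\nabla\chi-r\mathbf e_\theta|^2\dd^2x}{\int_{X_j}\rho r^2\dd^2x},
\]
where $\chi$ is single valued. Its canonical angular momentum is $1-S_j$ times the rigid-body value.

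\begin{result}
In the three-ring phase, $S_1=S_2=1$. As $R\to\infty$, both fractions tend to zero in the APS phase, while in the droplet phase
\begin{equation}\label{S}
S_2\to0,\qquad S_1\to\frac{1-\alpha_-}{(1-\alpha)(1-\alpha_-+\alpha)} .
\end{equation}
\end{result}

\begin{proof}
On full rings the cross term integrates to zero, so $\chi=0$ is optimal. If some ray misses $X_j$, the choice $\chi=R^2\theta$ gives $S_j=O(R^{-2})$. Only $S_1$ in the droplet phase remains.

The limiting line density of component 1 is $n_1=1-\alpha_-$ for $|\theta|<\pi\alpha/\alpha_-$, and $n_1=1$ elsewhere. The limit claimed in \eqref{S} is Leggett's expression $(\langle n_1\rangle\langle1/n_1\rangle)^{-1}$ \cite{Leggett}, where the brackets denote angular averages. His trial phase, with $\partial_\theta\chi=R^2[1-1/(n_1\langle1/n_1\rangle)]$, gives the upper bound.

For the lower bound, take a stream function $\Psi$ that rises from $0$ at the inner edge to $1$ at the outer edge. Choose $\partial_s\Psi\propto\rho\,\mathbf 1_{|s|>a_-+\eta}$ for $|\theta|\le\pi\alpha/\alpha_-+\eta$, and $\partial_s\Psi\propto\rho$ for $|\theta|\ge\pi\alpha/\alpha_-+2\eta$. Interpolate linearly in $\theta$ between them. The current $\mathbf j=\partial_s\Psi\,\mathbf e_\theta-r^{-1}\partial_\theta\Psi\,\mathbf e_r$ is divergence free and is $O(\rho)$. By Step 4 it vanishes on the droplet for large $R$. Hence $\int_{X_1}\mathbf j\cdot\nabla\chi=0$, and the Cauchy--Schwarz inequality gives
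\[
\int_{X_1}\rho\,|\nabla\chi-r\mathbf e_\theta|^2\ge\frac{\big(\int rj_\theta\big)^2}{\int|\mathbf j|^2/\rho}
=\frac{8\pi R^3}{3\langle1/n_1\rangle}\,[1+O(\eta)+o(1)].
\]
The denominator of $S_1$ is $\frac83\pi R^3\langle n_1\rangle[1+o(1)]$. Letting $R\to\infty$ and then $\eta\to0$ proves \eqref{S}.
\end{proof}

At equal populations, $S_1$ jumps from $0$ to about $0.377$ at $\gamma=10$ and then rises continuously to $1$ at $\gamma_3$. The fraction $S_2$ stays at zero until the droplet closes into a ring. The rotational response thus distinguishes all three phases.

\section{Summary and conclusion}\label{sec:sum}

We minimized the sharp-interface energy of an immiscible mixture in a Corbino trap over all configurations. At equal populations, every annular cloud is azimuthally separated for balanced interactions and has three rings for $\gamma\ge\gamma_3$. For narrow traps, equations \eqref{gpm} and \eqref{bound} and Table~\ref{tab} give the phase diagram at all populations.

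In terms of the original parameters, APS cannot survive beyond
\[
\frac{U_1-U_2}{U}=\frac{10\,\sigma}{\mu}=10\,\sigma\Big(\frac{4\sqrt2\,\pi r_0}{3U}\Big)^{2/3}.
\]
This threshold grows with $r_0$ and with $U_{12}$, which explains both trends reported in \cite{Aksu}.

For $U=5000$, the trap with $r_0=12$ studied there has $\mu\approx17$ and $R\approx2.06$, so all parts of Result~\ref{res:rps} apply. The trap with $r_0=8$ has $R\approx1.2$ and is covered by Results~\ref{res:bal}, \ref{res:aps}(i) and~\ref{res:rps}(i). For $r_0=12$, the TF energies of APS and two-ring RPS in \cite{Aksu} nearly coincide at $U_1=7750$, $U_2=5000$ and $U_{12}=6750$. These values correspond to $\gamma\approx30$ and $R\approx1.9$, where neither pattern minimizes \eqref{G}.

Two limitations remain. At a given finite $R$ we have bounded the transitions but not located them exactly. Also, \eqref{G} neglects the finite thickness of the interface and higher orders in the imbalance. These corrections may be appreciable at $\mu\approx17$, especially near $\gamma_3$. Weakly segregated mixtures with a large chemical potential are best suited to a test, because both transitions then occur at a small imbalance.

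\end{document}
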